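# Antenna Factorization Beyond Leading Power

Claude

*Autonomous unpublished manuscript*

**Abstract**

We extend the antenna factorization of tree-level gluon amplitudes to next-to-leading soft power, for any number of emissions and in any dimension. One formula covers the soft, collinear and nested limits. We prove a bound on its remainder, relative to the Parke–Taylor factor, that is uniform in all ratios of energies and angles. In the squared amplitude, the next-to-soft correction is absorbed by a scalar antenna function and a single momentum mapping, which we give for every multiplicity.

## 1. Introduction

Higher-order calculations in QCD rely on replacing an amplitude with unresolved partons by a universal factor times an amplitude with fewer legs. For gluons at tree level this is simplest for the partial amplitudes $A_n$, the coefficients of the single traces in the color decomposition [1], whose singularities involve only neighboring legs. Following the dipole formula of Catani and Seymour [2], Kosower [3] showed that one function describes a gluon that is soft or collinear to either of its neighbors $a,b$. He later extended this to $m$ gluons [4],

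$$
A_n(\ldots,a,1,\ldots,m,b,\ldots)\longrightarrow\sum_{\rm pol}{\rm Ant}(\hat a,\hat b\leftarrow a,1,\ldots,m,b)\,A_{n-m}(\ldots,\hat a,\hat b,\ldots),
\tag{1.1}
$$

and to strongly ordered limits and loops [5]. The massless momenta $\hat a,\hat b$ are supplied by a reconstruction function. Duhr and Maltoni [6] obtained the antenna functions from MHV rules, and squared antennae are the basis of a subtraction method now being developed at third order [7]. These results, like the general soft and collinear theorems [8], concern the leading power in each limit.

Beyond leading power the limits have been studied separately. The next-to-soft term is known for one gluon [9], and for two gluons and any number of photons [10]. For one gluon, its effect on the squared amplitude can be written as a shift of the hard momenta [11]. In soft-collinear effective theory it involves an operator with one transverse derivative, whose coefficient is fixed by reparametrization invariance. At the following order, process-dependent operators appear [12]. The subleading collinear terms likewise require information beyond the reduced amplitude [13]. Each of these is an expansion in a prescribed scaling of the momenta.

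The purpose of this paper is to derive one formula, for every $m$, that includes the next-to-soft terms and has a controlled error without any prescribed scaling. Writing $B$ for the reduced amplitude $A_{n-m}$, it reads

$$
A_n={\rm Ant}\cdot B+{\rm Rec}\cdot\nabla B+O(\Delta_2\,{\cal P}),\qquad
{\cal P}=(s_{a1}s_{12}\cdots s_{mb})^{-1/2}.
\tag{1.2}
$$

Here Rec is a second universal function, which describes recoil, and $\nabla$ rotates the on-shell pair $\hat a,\hat b$. The quantity $\Delta_2$ is an explicit function of the momenta. It is quadratic in soft energies and linear in collinear angles.

The factor ${\cal P}$ is the singular part of the modulus of the Parke–Taylor amplitude, long used as an estimate for other helicities [14]. The main step below turns that estimate into an inequality. To our knowledge, the formula (1.2), its uniform error bound, and the resulting extension of ref. [11] to any number of gluons are new.

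## 2. Derivation of the Factorization Formula

### 2.1 Kinematics

We work with real momenta in an integer dimension $D\ge4$, with metric $(+,-,\ldots,-)$. The gluons $a,b$ are also labeled $0,m+1$. All antenna gluons have positive energy, and $s_{l,l+1}>0$. Their polarization vectors are real and normalized; helicity states follow by linearity.

Choose the frame and units in which their total momentum is $K=(2,{\bf 0})$. A reconstruction function is then a choice of unit vector ${\bf e}$,

$$
k_{\hat a}=(1,{\bf e}),\qquad k_{\hat b}=(1,-{\bf e}).
\tag{2.1}
$$

(These have the opposite sign to the hatted momenta of ref. [3].) In this section ${\bf e}$ is arbitrary. To the *cut* between gluons $l$ and $l+1$, for $0\le l\le m$, we assign

$$
y_l=k_0+\cdots+k_l,\qquad
\theta_l=\sqrt{\frac{s_{l,l+1}}{E_lE_{l+1}}},\qquad
\delta_l=|y_l-k_{\hat a}| ,
\tag{2.2}
$$

where $|\cdot|$ is the Euclidean norm. Thus $\theta_l\le2$ is the distance between the unit vectors along the two gluons. The error will be measured by

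$$
\Delta_p=\sum_{l=0}^m\theta_l\,\delta_l^{\,p}.
\tag{2.3}
$$

We require the rest of the process to be hard. That is, for a fixed $0<\kappa\le1$:

- $E_a,E_b\ge\kappa$;
- the momenta $q_1,\ldots,q_r$ and polarization vectors of the other $r\ge2$ legs have components of modulus at most $1/\kappa$;
- every propagator denominator of $A_n$ and $A_{n-m}$ has modulus at least $\kappa$, except for the invariant masses of consecutive antenna gluons.

No further condition is placed on gluons $1,\ldots,m$. In this section, the symbols $\lesssim$ and $O(\cdot)$ hide constants depending only on $n$, $D$ and $\kappa$.

### 2.2 Currents as triangular matrices

The Berends–Giele currents solve the Yang–Mills equations with plane-wave data [15]. As in reduced models [16], we absorb the derivatives into the diagonal of the gauge field.

For an ordered list of $p$ gluons, let $X_\mu$ be upper triangular matrices of size $p+1$. Their diagonal entries are the partial sums of the momenta, starting from zero. Each entry above the diagonal corresponds to an interval $u$ of consecutive gluons, with total momentum $P_u$. That entry is the current $J_\mu(u)$, which for one gluon is its polarization vector. Define

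$$
F_{\mu\nu}=[X_\mu,X_\nu],\qquad M_\nu=[X^\mu,F_{\mu\nu}].
\tag{2.4}
$$

The recursion is $M_\nu=0$, where

$$
M(u)=P_u^2J(u)-\big(P_u\cdot J(u)\big)P_u+(\text{products of two or three shorter currents}).
\tag{2.5}
$$

The products of two currents have coefficients linear in the momenta, and the products of three have constant coefficients.

Once $M$ vanishes on shorter intervals, the identity $[X^\nu,M_\nu]=0$ gives $P_u\cdot M(u)=0$. For $P_u^2\ne0$, the equation $M(u)=0$ is therefore solvable, and it fixes $J(u)$ up to a multiple of $P_u$. By induction on the length, any two solutions are related by $X\to g^{-1}Xg$, with $g$ upper triangular with unit diagonal.

To obtain $A_n$, take $p=n-1$, solve all equations but the one in the upper right corner, and contract the corner entry of $M$ with the last polarization vector. The corner entry of $X$ drops out. Since $M$ has no other entry, it commutes with $g$, so we may fix the gauge separately on each interval. We omit a factor $2^{-1/2}$ and a phase for each leg.

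### 2.3 A bound on the currents

Let $N$ be any future timelike unit vector, and consider gluons of positive energy. The gauge condition $N\cdot J(u)=0$ fixes all currents uniquely, and says that $N\cdot X$ is diagonal. In this subsection, energies $E_u=N\cdot P_u$, angles and norms refer to the rest frame of $N$. For $u=(j,\ldots,j')$, put

$$
\pi(u)=\big(E_jE_{j'}\,s_{j,j+1}\cdots s_{j'-1,j'}\big)^{-1/2}.
$$

If $u$ and $v$ meet at the cut $l$, then

$$
\pi(u)\pi(v)=\theta_l\,\pi(uv).
\tag{2.6}
$$

We claim that

$$
|J(w)|\lesssim E_w\,\pi(w)
\tag{2.7}
$$

for every interval $w$, with a constant independent of the momenta and of $N$. The right-hand side is singular only for adjacent collinear pairs and soft gluons, so this inequality expresses color coherence.

The proof is by induction on the length $p$ of $w$. For one gluon, $|J|=1=E\pi$. Assume eq. (2.7) for all shorter intervals and all $N$.

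*The rest frame.* Let $\mu^2=P_w^2$, and first take $N_0=P_w/\mu$. The linear part of eq. (2.5) is then $\mu^2J(w)$, and all momentum components are at most $\mu$. By eq. (2.6) and the induction hypothesis, the other terms are $O(\mu^3\pi(w))$. This proves eq. (2.7) for $N=N_0$.

*Change of frame.* Join $N_0$ to $N$ by a boost $N(t)$ of rapidity $0\le t\le T$, so that $E_w=\mu\cosh T$. A superscript $t$ refers to $N(t)$, and no superscript to $N$. We have $X^t=g^{-1}X^0g$, where $g(t)$ diagonalizes $N(t)\cdot X^0$. The eigenvalues are distinct, so $g$ is smooth.

Set $\Omega=g^{-1}\dot g$, so that $\dot X^t=[X^t,\Omega]$. Differentiating the gauge condition gives

$$
\Omega(u)=\frac{\dot N\cdot J^t(u)}{E^t_u}.
\tag{2.8}
$$

Since $\dot N$ is a unit spatial vector in the frame $N(t)$, we have $|\Omega(u)|\lesssim\pi^t(u)$ for every proper subinterval $u$ of $w$.

Let $U$ be a strictly upper triangular matrix with $|U(v)|\le C\pi^0(v)$ for all $v\subseteq w$. Expand $g=g(T)$ and $g^{-1}$ as ordered exponentials of $\Omega$; both series terminate. The entry $(g^{-1}Ug)(w)$ becomes a finite sum of integrals, of volume at most $(1+T)^p$. Each integrand is a product over consecutive subintervals of $w$. From left to right, $t$ decreases from $T$ to $0$, where $U$ stands, and then increases back to $T$. Only proper subintervals occur in the factors $\Omega$.

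Energies satisfy $E^t_j\le e^{|t-t'|}E_j^{t'}$. At each junction between factors, and at each end of $w$, we therefore have respectively

$$
(E^t_jE^{t'}_{j+1})^{-1/2}\le 2e^{|t-t'|/2}s_{j,j+1}^{-1/2},\qquad
(E^t_j)^{-1/2}\le e^{(T-t)/2}E_j^{-1/2}.
$$

The total variation of $t$ is $2T$, and so

$$
|(g^{-1}Ug)(w)|\lesssim C\,(1+T)^p\,e^{T}\,\pi(w).
\tag{2.9}
$$

Apply this to the components of $F^0$ in the frame $N_0$, for which $C\lesssim\mu^2$. Boosting the components of a two-form increases its norm by at most a further factor $e^T$. In the frame and gauge $N$, the electric components of $F(w)$ are $\pm E_wJ(w)$. Since $\mu e^T\le2E_w$, we find

$$
|J(w)|\lesssim(1+T)^p\,E_w\,\pi(w).
\tag{2.10}
$$

*Removal of the logarithm.* Fix $N=(1,{\bf 0})$. Let $f(\gamma)$ be the supremum of $|J(w)|^2/(E_w\pi(w))^2$ over all momenta and polarizations with $E_w^2\le\gamma^2P_w^2$. This is the supremum of a rational function over a set defined by polynomial equations and inequalities.

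A standard consequence of the Tarski–Seidenberg theorem [17] is that such a supremum, if finite, either vanishes for large $\gamma$ or behaves as $C\gamma^\rho(1+o(1))$, with $C\ne0$ and $\rho$ rational. Equation (2.10) gives $f\lesssim(1+\ln2\gamma)^{2p}$, which excludes $\rho>0$. As $f$ is non-decreasing, it is bounded. This completes the proof of eq. (2.7).

We will need one more consequence of eq. (2.9). Take for $U$ the components of $[X_{\sigma_1},\ldots[X_{\sigma_q},F_{\mu\nu}]\ldots]F_{\rho\tau}$ in the gauge $N_0$. Now $C\lesssim\mu^{q+4}$, and the boost of the components costs at most $e^{(q+2)T}$. Contracting $\sigma_1,\ldots,\sigma_q$ and one index of each $F$ with $N$ gives, for each fixed $q\ge0$,

$$
\Big|\sum_{w=uv}E_u^{q+1}E_v\,J(u)\otimes J(v)\Big|\lesssim(1+T)^pe^{-T}E_w^{q+4}\,\pi(w).
\tag{2.11}
$$

### 2.4 Separating the hard process

From now on the antenna currents are in the gauge $N=K/2$. Write their matrix in block form,

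$$
X=\begin{pmatrix}0&\alpha&\chi\\0&Y&\beta\\0&0&K\end{pmatrix}.
\tag{2.12}
$$

The row $\alpha$ has entries $J(a,\ldots,l)$, and the column $\beta$ has entries $J(l+1,\ldots,b)$. The block $Y$ has diagonal $y_0,\ldots,y_m$ and contains the currents of gluons $1,\ldots,m$.

To compute $A_n$, append the gluons $q_1,\ldots,q_{r-1}$. This adds diagonal entries $z_s=K+q_1+\cdots+q_s$. The currents between these entries do not involve the antenna, and are bounded in Lorenz gauge. Let $\phi^s$ be the part of column $z_s$ lying in the rows of $X$, and put ${\cal D}=X-z_s$. The corresponding part of $M_\nu$ is

$$
{\cal D}^2\phi^s_\nu-2F_{\mu\nu}\phi^{s\,\mu}-{\cal D}_\nu({\cal D}\cdot\phi^s)+\cdots.
\tag{2.13}
$$

The omitted terms are linear in the $\phi^{s'}$ with $s'<s$, with coefficients polynomial in $X$.

The bottom entry of $\phi^1$ is a given polarization vector. The top entry of $\phi^{r-1}$ is the corner, which we set to zero. On all other entries we impose the background-field condition ${\cal D}\cdot\phi^s=0$ [18], which fixes the free multiple of $P_u$ and removes the third term of eq. (2.13).

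We now solve for the columns in order of $s$, each from the bottom up.

- The bottom entries depend on the antenna only through $K$.
- The middle entries are linear in $\beta$. Their coefficients are polynomials in $Y$ and in the inverses $G_s$ of the operators $\phi_\nu\mapsto(Y-z_s)^2\phi_\nu-2[Y_\mu,Y_\nu]\phi^\mu$.
- The top entries, and the corner of $M$, are sums of such polynomials placed between $\alpha$ and $\beta$, plus multiples of $\chi$.

The antenna's own corner equation expresses $K^2\chi$ as a polynomial in $Y$ between $\alpha$ and $\beta$. Hence

$$
A_n=\alpha\,H(Y)\,\beta ,
\tag{2.14}
$$

where $H$ carries two spatial indices, contracted with those of $\alpha$ and $\beta$. The expression $H$ is the same for every $m$. For $m=0$ the block $Y$ is just $k_{\hat a}$, and eq. (2.14) gives the reduced amplitude.

Set $Z=Y-k_{\hat a}$. Then $G_s^{-1}=d_s+V_s$, where $d_s=(k_{\hat a}-z_s)^2$ and $V_s$ is a polynomial in $Z$ without constant term. We have exactly

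$$
G_s=\frac1{d_s}-\frac{V_s}{d_s^2}+\frac{V_sG_sV_s}{d_s^2}.
$$

The eigenvalues of $G_s^{-1}$ are the $(y_l-z_s)^2$, which are bounded and bounded away from zero. By the Cayley–Hamilton theorem, the remaining $G_s$ is thus a polynomial in $V_s$ of bounded degree with bounded coefficients. It follows that

$$
H(Y)=H(k_{\hat a})+Z^\mu\partial_\mu H(k_{\hat a})+R(Z).
\tag{2.15}
$$

Here $R$ is a polynomial in the non-commuting components of $Z$, with bounded degree, bounded coefficients, and no terms of degree below two. We have not assumed that $Z$ is small, and in a collinear limit it is not.

### 2.5 The expansion

Consider a monomial $\alpha Z\cdots Z\beta$, with any choice of components. It is a sum, over sets of cuts, of products of the currents between the cuts. By eqs. (2.6) and (2.7), each such product is

$$
O\Big({\cal P}\prod_{\text{cuts}}\theta_l\prod_{\text{intervals}}E_u\Big).
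\tag{2.16}
$$

Each factor $Z$ supplies either a diagonal entry, of size at most $\delta_l$, or a current between two cuts $l<l'$, whose energy is at most $\delta_l+\delta_{l'}$. All energies, angles and $\delta_l$ are bounded. Keeping only the angle at the cut with the largest $\delta_l$, we obtain

$$
|\alpha Z\cdots Z\beta|\lesssim\Delta_p\,{\cal P}\qquad\text{if there are at least $p$ factors of $Z$.}
\tag{2.17}
$$

Write $\simeq$ for equality up to terms with at least two factors of $Z$. The first two terms of eq. (2.15) still contain off-shell information, which the field equations remove. The first row of $M_\nu=0$ is

$$
\alpha^\mu(Y_\mu Y_\nu-2Y_\nu Y_\mu)+\alpha_\nu Y^2=0.
\tag{2.18}
$$

Let $\parallel$ denote the spatial component along ${\bf e}$. Let $i,j,c$ label Cartesian components transverse to ${\bf e}$, summed when repeated.

Since $\alpha_0=0$, the time component of eq. (2.18) gives $\alpha_\parallel(1+Z_0+Z_\parallel)+\alpha_cZ_c\simeq0$. Multiplying on the right by $Z_\mu$ shows that $\alpha_\parallel Z_\mu\simeq0$. The transverse components give $\alpha_\parallel Z_i+2\alpha_i(Z_0-Z_\parallel)\simeq0$. The last column of $M_\nu=0$ is the same equation for $\beta$, with $Y$ replaced by $K-Y$ and the order of factors reversed. Altogether,

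$$
\begin{aligned}
\alpha_\parallel&\simeq-\alpha_cZ_c, &\qquad \alpha_i(Z_0-Z_\parallel)&\simeq0,\\
\beta_\parallel&\simeq-Z_c\beta_c, & (Z_0+Z_\parallel)\beta_j&\simeq0.
\end{aligned}
\tag{2.19}
$$

The two relations on the right imply $\alpha_iZ_0\beta_j\simeq\alpha_iZ_\parallel\beta_j\simeq0$. Equation (2.14) therefore becomes

$$
A_n\simeq\alpha_i\beta_j\,H_{ij}+\alpha_iZ_c\beta_j\,\big(\partial_cH_{ij}-\delta_{ic}H_{\parallel j}-\delta_{jc}H_{i\parallel}\big),
\tag{2.20}
$$

with $H$ evaluated at $k_{\hat a}$.

Both coefficients are on-shell quantities. The first is $B_{ij}$, the amplitude $A_{n-m}$ with $\hat a,\hat b$ polarized along the transverse axes $i,j$. The second is its derivative $\nabla_cB_{ij}$ under a rigid rotation of $\hat a$, $\hat b$ and their polarization vectors that turns ${\bf e}$ toward the axis $c$. The other legs stay fixed, and momentum remains conserved.

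The factors multiplying them are the antenna function and the *recoil function*,

$$
\begin{aligned}
{\rm Ant}_{ij}&=\sum_{l=0}^mJ_i(a,\ldots,l)\,J_j(l+1,\ldots,b),\\
{\rm Rec}_{ij,c}&=\sum_{l=0}^mJ_i(a,\ldots,l)\,y_{l,c}\,J_j(l+1,\ldots,b)\\
&\quad+\sum_{0\le l<l'\le m}J_i(a,\ldots,l)\,J_c(l+1,\ldots,l')\,J_j(l'+1,\ldots,b).
\end{aligned}
\tag{2.21}
$$

The first has the form found in ref. [4], with temporal in place of light-cone gauge. Both are independent of the hard process. Both are invariant under $\varepsilon_l\to\varepsilon_l+k_l$, because the gauge condition fixes the currents uniquely.

Using eq. (2.17), we arrive at the main result. *Under the assumptions of section 2.1, for every $m$, all polarizations and any axis ${\bf e}$,*

$$
\boxed{\;\big|A_n-{\rm Ant}_{ij}B_{ij}-{\rm Rec}_{ij,c}\nabla_cB_{ij}\big|\lesssim\Delta_2\,{\cal P}\;}
\tag{2.22}
$$

*with $|{\rm Ant}|\lesssim{\cal P}$ and $|{\rm Rec}|\lesssim\Delta_1{\cal P}$.*

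In four dimensions $\Delta_2$ is a true relative error. Some pair of antenna gluons has an invariant mass of order one. The Parke–Taylor amplitude with negative helicities on that pair has modulus $\gtrsim{\cal P}$. Hence ${\cal P}^2\lesssim\sum_{\rm hel}|A_n|^2$.

### 2.6 The remaining two-jet limits

A soft wide-angle gluon may lie, in the color ordering, between two hard collinear ones. Then $\Delta_2$ need not be small, although the antenna consists of two narrow jets. Factorization holds there too: *the recoil function and the remainder in eq. (2.22) are $o({\cal P})$, uniformly as $\min_l\delta_l\to0$.*

It suffices to show this for each monomial $\alpha Z\cdots Z\beta$ of positive degree. By compactness, it suffices to do so along sequences on which the momenta and ${\bf e}$ converge. In the limit some $y_l$ equals $k_{\hat a}$. The gluons before that cut become non-negative multiples of $k_{\hat a}$, and those after it of $k_{\hat b}$.

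Classify an interval by its limiting momentum. Call it *heavy* if this is timelike, *soft* if it is zero, and *forward* or *backward* if it is a positive multiple of $k_{\hat a}$ or $k_{\hat b}$.

For a heavy interval, the recursion expresses $J(u)$ through shorter currents. The only denominators are $P_u^2$ and $E_u$, which have nonzero limits. Apply it until no heavy current remains. Each resulting product of currents is $O({\cal P})$, so we may replace its coefficient by its limit. That limit depends on the cuts only through the limiting values of their $y_l$.

Products containing a soft interval are $o({\cal P})$ by eq. (2.16). A product with only one cut consists of a forward and a backward interval. Its cut tends to $k_{\hat a}$, so its coefficient, a product of diagonal entries of $Z$, tends to zero.

Every other product has two neighboring intervals $u,v$ that are both forward or both backward. Hold $w=uv$ and the other cuts fixed. Sum over those positions of the cut between $u$ and $v$ that have the same limiting $y_l$, and hence the same coefficient.

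Choose a polynomial $f$ equal to one at the corresponding limit of $E_u$, and to zero at the other limiting values of $E_u$ within $w$. Up to a nonzero constant and an error $o(\pi(w))$, our sum is

$$
\sum_{w=uv}f(E_u)E_uE_v\,J(u)\otimes J(v).
$$

The mass of $w$ tends to zero while its energy does not, so $T\to\infty$ in eq. (2.11). The sum is therefore $o(\pi(w))$, and its contribution is $o({\cal P})$, as claimed.

## 3. Explicit Forms

### 3.1 A reconstruction function

A simple choice, symmetric between $a$ and $b$, is

$$
{\bf e}\ \propto\ \sum_{l=0}^m\theta_l^2\,{\bf y}_l ,
\tag{3.1}
$$

with ${\bf e}$ arbitrary if the sum vanishes. Let $E_{ll'}$ be the total energy between the cuts $l$ and $l'$. With this choice,

$$
\Delta_p\lesssim\sum_{l<l'}\theta_l\,\theta_{l'}\,E_{ll'}^{\,p},\qquad p=1,2.
\tag{3.2}
$$

To see this, let $*$ be the cut with the largest angle. The spatial momenta sum to zero, so $\theta_*\ge\sqrt2/(m+1)$. Put $\sigma=\sum_{l\ne*}\theta_l^2E_{l*}$. The average $\bar y$ of the $y_l$ with weights $\theta_l^2$ lies within $O(\sigma)$ of $y_*$.

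The triangle inequality gives $s_{jj'}\lesssim E_jE_{j'}\sum_{j\le l<j'}\theta_l^2$, so $y_*^2$ and $(K-y_*)^2$ are $O(\sigma)$. Thus $y_*$ lies within $O(\sigma)$ of the sphere of possible $k_{\hat a}$. Equation (3.1) selects the point of that sphere nearest to $\bar y$. Hence $\delta_l\lesssim\sigma+E_{l*}$, and eq. (3.2) follows.

Suppose now that gluons $a,\ldots,j$ lie within an angle $\vartheta$ of each other, that $j',\ldots,b$ do too, and that those in between have total energy $\lambda$. These are the limits that eq. (1.1) unifies. Each term of eq. (3.2) contains either a small angle or a small energy, so

$$
A_n={\rm Ant}_{ij}B_{ij}+{\rm Rec}_{ij,c}\nabla_cB_{ij}+O\big((\vartheta+\lambda^2){\cal P}\big).
\tag{3.3}
$$

The constant is independent of any hierarchy within or among the three groups. Without the recoil term the bound is $O((\vartheta+\lambda){\cal P})$. If all of $1,\ldots,m$ are soft, we may set $\vartheta=0$. This gives the next-to-soft theorem for $m$ adjacent gluons, uniformly in their directions and relative energies.

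Section 2.6 also applies with this axis, whenever $y_l^2$ and $(K-y_l)^2$ tend to zero for some cut. In that limit every ${\bf y}_{l'}$ points along the jet axis and has length at least $\kappa$, so $\delta_l\to0$.

### 3.2 One emission

With polarization vectors that are spatial in the antenna frame, the two-gluon current is

$$
J(1,2)=\frac1{s_{12}}\Big(V-\frac{V^0}{P^0}P\Big),\qquad
V=\varepsilon_1\!\cdot\!\varepsilon_2\,(k_1-k_2)+2\,\varepsilon_1\!\cdot\!k_2\,\varepsilon_2-2\,\varepsilon_2\!\cdot\!k_1\,\varepsilon_1,
\tag{3.4}
$$

where $P=k_1+k_2$. For $m=1$,

$$
\begin{aligned}
{\rm Ant}_{ij}&=J_i(a,1)\,\varepsilon_{b,j}+\varepsilon_{a,i}\,J_j(1,b),\\
{\rm Rec}_{ij,c}&=-J_i(a,1)\,k_{b,c}\,\varepsilon_{b,j}+\varepsilon_{a,i}\,k_{a,c}\,J_j(1,b)+\varepsilon_{a,i}\,\varepsilon_{1,c}\,\varepsilon_{b,j}.
\end{aligned}
\tag{3.5}
$$

Here ${\cal P}\lesssim1/(E_1\theta_0\theta_1)$ and $\Delta_2\lesssim\theta_0\theta_1E_1^2$. The remainder in eq. (2.22) is therefore $O(E_1)$ at all angles. It is bounded in both collinear limits and vanishes in the soft limit.

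This cannot be improved within the class (2.14) of hard processes. Adding $\delta_{ij}[Y_0,Y_c]$ to $H_{ij}$ represents a hard interaction with an extra field strength. It leaves the reduced amplitude unchanged, but alters $A_n$ by $-E_1\varepsilon_{1,c}\,\varepsilon_{a,i}\varepsilon_{b,i}$. This agrees with the non-universality found in refs. [12,13].

### 3.3 The squared amplitude

After summing over polarizations, the recoil term can be absorbed into the reconstruction function. Scale $k_1,\ldots,k_m$ by $\lambda\to0$ at fixed generic directions, keeping $K$ fixed. In this expansion the constants may depend on those directions and on the energy ratios.

A current of $j$ soft gluons is of order $\lambda^{1-j}$. After conjugation by ${\rm diag}(1,\lambda,\ldots,\lambda^m)$, we thus have $Z=O(\lambda)$ and $\alpha=O(1)$. The transverse components of eq. (2.18) read

$$
\alpha_jY^2=2\alpha_i[Z_i,Z_j]+2\alpha_\parallel[Z_\parallel,Z_j]+(\alpha^\mu Y_\mu)Z_j.
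$$

By eq. (2.19), the last two terms are $O(\lambda^3)$. The diagonal entries of $Y^2$ are of order $\lambda$, except for the first, which vanishes. Solving entry by entry gives

$$
\alpha_j=\varepsilon_{a,j}\,\psi+\varepsilon_{a,i}\,\psi_{ij}+O(\lambda^2).
$$

Here $\psi Y^2=0$ and $\psi_{ij}Y^2=2\psi[Z_i,Z_j]$, with first entries one and zero respectively. In particular $\psi_{ij}$ is real, antisymmetric and $O(\lambda)$. The same holds for $\beta$, with a column $\psi'$ in place of $\psi$.

With $S=\psi\psi'$ and $S_c=\psi Z_c\psi'$, we find

$$
\begin{aligned}
{\rm Ant}_{ij}&=S\,\varepsilon_{a,i}\varepsilon_{b,j}+(\omega_a\varepsilon_a)_i\,\varepsilon_{b,j}+\varepsilon_{a,i}\,(\omega_b\varepsilon_b)_j+O(\lambda^2{\cal P}),\\
{\rm Rec}_{ij,c}&=S_c\,\varepsilon_{a,i}\varepsilon_{b,j}+O(\lambda^2{\cal P}),
\end{aligned}
\tag{3.6}
$$

where $\omega_{a,b}$ are real antisymmetric matrices of order $\lambda{\cal P}$.

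Now square eq. (2.22) and sum over the polarizations of all antenna gluons. For $a$ and $b$ we have $\sum\varepsilon_i\varepsilon_{j}=\delta_{ij}+O(\lambda^2)$. The antisymmetric terms cancel, as in the Burnett–Kroll argument [9]. With $|B|^2=B_{ij}B^*_{ij}$, this leaves

$$
\sum_{\rm pol}|A_n|^2=\sum_{{\rm pol}(1,\ldots,m)}\big(S^2+SS_c\nabla_c\big)|B|^2+O(\lambda^2{\cal P}^2).
\tag{3.7}
$$

Define a scalar antenna function and a new axis by

$$
{\cal X}=\frac{\sum_{\rm pol}{\rm Ant}_{ij}{\rm Ant}_{ij}}{(D-2)^2},\qquad
\xi_c=\frac{\sum_{\rm pol}{\rm Ant}_{ij}{\rm Rec}_{ij,c}}{\sum_{\rm pol}{\rm Ant}_{ij}{\rm Ant}_{ij}},\qquad
{\bf e}'=\frac{{\bf e}+\boldsymbol\xi}{|{\bf e}+\boldsymbol\xi|}.
\tag{3.8}
$$

In four dimensions, eq. (2.22) applied to a Parke–Taylor amplitude shows that ${\cal X}\gtrsim{\cal P}^2$ whenever $\Delta_1$ is small enough. In higher dimensions we restrict to configurations where this lower bound holds. Then $|\boldsymbol\xi|\lesssim\Delta_1$.

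By eq. (3.6), ${\cal X}=\sum S^2$ and ${\cal X}\xi_c=\sum SS_c$, up to $O(\lambda^2{\cal P}^2)$. Equation (3.7) is therefore the Taylor expansion of

$$
\sum_{\rm pol}|A_n|^2={\cal X}\;|B({\bf e}')|^2+O(\lambda^2{\cal P}^2).
\tag{3.9}
$$

One evaluation of the reduced amplitude, at real on-shell momenta, thus gives the squared partial amplitude through next-to-leading soft power for any $m$.

Since $\Delta_1^2\lesssim\Delta_2$, replacing ${\bf e}$ by ${\bf e}'$ preserves eqs. (3.2) and (3.3). The new axis can therefore also be used in the collinear limits, where the spin correlations in ${\rm Ant}_{ij}$ must be kept.

The axis ${\bf e}'$ is the only process-independent choice for which a formula like (3.9) holds, up to $O(\lambda^2)$. A first-order displacement adds a term proportional to $\nabla_c|B|^2$. Rotating the other legs about the axis turns this gradient without changing $|B|^2$, so no change of ${\cal X}$ can compensate for it.

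As a check, take $m=1$. Let ${\bf k}_{a\perp}=-r_1{\bf k}_{1\perp}$, so that to first order $r_1$ is the recoil parameter of ref. [3]. Equations (3.4) and (3.5) give, at leading order and with a suitable sign for $\varepsilon_1$,

$$
(S,S_c)=\begin{cases}\big(2,\ (1-2r_1)\,k_{1,c}\big)/|{\bf k}_{1\perp}| & \text{for $\varepsilon_1$ in the event plane,}\\[2pt] (0,\ \varepsilon_{1,c}) & \text{for $\varepsilon_1$ normal to it.}\end{cases}
\tag{3.10}
$$

Hence $\boldsymbol\xi=(\tfrac12-r_1){\bf k}_{1\perp}$, and the new axis shares the transverse recoil equally between $a$ and $b$. This is the shift of ref. [11]. The choice $r_1=s_{1b}/(s_{a1}+s_{1b})$ of ref. [3] leaves an error at first order. The second line of eq. (3.10) also shows why the amplitude itself needs the recoil function: for that polarization the eikonal factor vanishes, while the recoil term does not.

We have treated tree-level partial amplitudes with a final-state gluon antenna. The constants in the bounds are finite at each multiplicity, but the proof does not estimate their growth. Antennae containing quarks or incoming partons, and loop corrections, are not covered here.
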